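\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\tM{\widetilde M}
\def\ve{\varepsilon}

\title[A Brunn--Minkowski inequality for z-measures]
{A Brunn--Minkowski inequality for z-measures on the Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The z-measures are the stationary distributions of the Borodin--Olshanski
diffusions on the Thoma simplex. We prove that, for every Jack parameter
$\theta>0$ and throughout the principal and complementary series, their
liftings to the Thoma cone are log-concave in the logarithms of the Thoma
coordinates. On the simplex this becomes a Pr\'ekopa--Leindler inequality in
which $\tau=zz'/\theta$ plays the role of curvature.

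We deduce a transport-entropy inequality with Kullback--Leibler cost and an
asymptotically optimal constant, Gaussian concentration, and reverse
hypercontractivity of the transition function. All the constants depend on
$(z,z',\theta)$ only through $\tau$.
\end{abstract}

\maketitle

\section{Introduction}

The diffusions of Ethier and Kurtz \cite{EK} and of Petrov \cite{Pe} are
reversible with respect to Poisson--Dirichlet distributions. Their transition
densities were found by Ethier \cite{Et} and by Feng, Sun, Wang and Xu
\cite{FSWX}, who used them to prove functional inequalities.

Borodin and Olshanski \cite{BO2} (for $\theta=1$) and Olshanski \cite{Ol1}
constructed analogous diffusions, with parameters $(z,z',\theta)$, on the Thoma
simplex
\[
\Omega=\Big\{(\alpha,\beta)\ \Big|\ \alpha_1\ge\alpha_2\ge\dots\ge0,\
\beta_1\ge\beta_2\ge\dots\ge0,\ \sum_i\alpha_i+\sum_j\beta_j\le1\Big\}.
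\]
The stationary distribution is the z-measure $M=M_{z,z',\theta}$. Korotkikh
\cite{Ko1} obtained a continuous transition density with respect to $M$.
Olshanski \cite{Ol2} deduced that $M$ has full support, Zhou \cite{Zh} wrote the
density as a mixture, and Korotkikh \cite{Ko2} studied the Dirichlet form. For
general $\theta$ these works know $M$ through its moments, and the lack of more
direct information is the reason why the main theorems of \cite{Ko2} are
restricted to $\theta=1$.

We show that $M$ has a strong convexity property. Write $\omega_i=\alpha_i$,
$\omega_{-j}=\beta_j$ and $\tau=zz'/\theta$. Let $\tM$ be the law of the sequence
$r\omega$, where $\omega$ has law $M$ and $r$ is an independent gamma variable
with parameter $\tau$. The main result, Theorem \ref{main}, says that
\[
\tM\big(U^{1-\eta}V^{\eta}\big)\ge\tM(U)^{1-\eta}\,\tM(V)^{\eta},\qquad 0<\eta<1,
\]
where $U^{1-\eta}V^\eta$ consists of the coordinatewise geometric means of
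points of $U$ and $V$. The theorem also gives a functional form on $\Omega$, with
a gain governed by $\tau$.

It follows that any probability measure $\nu$ of finite relative entropy
$H(\nu|M)$ can be coupled with $M$ so that
\begin{equation}\label{introT}
\tau\,\E\sum_s\omega_s\log\frac{\omega_s}{\sigma_s}\le H(\nu|M),
\qquad \omega\sim M,\quad\sigma\sim\nu
\end{equation}
(Theorem \ref{transport}). This is an analogue of Talagrand's Gaussian
inequality \cite{Ta}, and the constant is optimal as $\tau\to\infty$. For the
stationary diffusion $X_t$ with $\tau>1$ we obtain
\[
\E f(X_0)g(X_t)\ge\|f\|_q\|g\|_q,\qquad f,g\ge0,\quad q=1-e^{-(\tau-1)t}
\]
(Theorem \ref{reverse}), which has the form of Borell's inequality for the
Ornstein--Uhlenbeck process \cite{Bo2}. By comparison, the method of
\cite{FSWX} applied to the density of \cite{Ko1} gives a logarithmic Sobolev
inequality with an unspecified constant. It yields neither log-concavity nor
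\eqref{introT}. We do not determine the logarithmic Sobolev constant here.

The proof approximates $\tM$ by finite systems of particles in which like
particles repel and unlike particles attract. The point is that both
interactions are convex in logarithmic coordinates. Such two-component weights
occur for degenerate z-measures \cite{BO1} and for deformed Calogero--Moser
operators \cite{SV}, and we identify the limit by the loop equations of random
matrix theory \cite{Jo}. The use of the Pr\'ekopa--Leindler inequality in
logarithmic coordinates is classical, see \cite{CFM}. It applies directly to
Dirichlet and Laguerre densities, and hence covers the degenerate series $z=N\theta$.
Log-concavity of one-component gases in the usual coordinates is studied in
\cite{BKM}. In passing to transport inequalities we follow Maurey \cite{Mau} and
Bobkov and Ledoux \cite{BL}; the two-measure form is modelled on \cite{Fa}.

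Sections \ref{jackS} and \ref{diffS} collect what we need about Jack functions
and the diffusions. The finite systems are introduced in Section \ref{gasS}, and
the main theorem is proved in Section \ref{mainS}. Sections \ref{transS} and
\ref{revS} contain the applications. The optimality of the constant is treated in
Appendix A.

\section{Preliminaries on Jack symmetric functions}\label{jackS}

We follow \cite[VI.10]{Mac}, where the Jack parameter is $\theta^{-1}$. Let
$\Lambda=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions, with
$\deg p_m=m$. Let $P_\lambda$ and $Q_\lambda$ be the Jack functions and their
duals. The positive numbers $\dim_\theta(\lambda)$ are defined by
\begin{equation}\label{dim}
p_1^n=\sum_{|\lambda|=n}\dim_\theta(\lambda)P_\lambda .
\end{equation}

Put $S=\mathbb Z\setminus\{0\}$. For $x\in[0,\infty)^S$ with
$|x|:=\sum_sx_s<\infty$ we evaluate symmetric functions at $x$ by the rule
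\[
p_m(x)=\sum_{s>0}x_s^m+(-\theta)^{m-1}\sum_{s<0}x_s^m,\qquad m\ge1 .
\]
Two standard facts will be used.

1) $P_\lambda(x)$ is a homogeneous series in the variables $x_s$ with nonnegative
coefficients. This follows from the tableau formula and the duality
$\theta\leftrightarrow\theta^{-1}$, see \cite[VI.7, VI.10]{Mac}.

2) Let $(a)_n=a(a+1)\cdots(a+n-1)$. For one-row diagrams we have
$\dim_\theta((n))=1$, $Q_{(n)}=\frac{(\theta)_n}{n!}P_{(n)}$ and
\begin{equation}\label{onerow}
\sum_{n\ge0}Q_{(n)}(x)u^n=\prod_{s>0}(1-x_su)^{-\theta}\prod_{s<0}(1+\theta x_su).
\end{equation}

We regard $\Omega$ as a compact subset of the product space $[0,\infty)^S$ and set
$\Omega_0=\{\omega\in\Omega:|\omega|=1\}$. On $\Omega_0$ the product topology
coincides with the $\ell^1$ topology, so $\Omega_0$ is a Polish space. Its points
are probability vectors on $S$. For $\omega,\sigma\in\Omega_0$ and $0<\eta<1$ put
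\[
D(\omega\|\sigma)=\sum_s\omega_s\log\frac{\omega_s}{\sigma_s},\qquad
Z_\eta(\omega,\sigma)=\sum_s\omega_s^{1-\eta}\sigma_s^{\eta}.
\]
By H\"older's inequality $Z_\eta$ is continuous and $Z_\eta\le1$. For measures on
other spaces the relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

By \eqref{dim} and fact 1), for $\omega\in\Omega_0$ the numbers
\[
L_n(\omega,\lambda)=\dim_\theta(\lambda)P_\lambda(\omega),\qquad|\lambda|=n,
\]
form a probability distribution on the partitions of $n$.

\begin{lem}\label{data}
For $\omega,\sigma\in\Omega_0$ we have
$H\big(L_n(\omega,\cdot)\,|\,L_n(\sigma,\cdot)\big)\le nD(\omega\|\sigma)$.
\end{lem}
\begin{proof}
By fact 1),
\[
\dim_\theta(\lambda)P_\lambda(x)
=\sum_{\mathbf s\in S^n}K(\mathbf s,\lambda)\,x_{s_1}\cdots x_{s_n},
\]
where $K\ge0$ is symmetric in $\mathbf s$. Comparing coefficients in \eqref{dim}
gives $\sum_\lambda K(\mathbf s,\lambda)=1$. So $L_n(\omega,\cdot)$ is the image of
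$\omega^{\otimes n}$ under a Markov kernel that does not depend on $\omega$, and
such a kernel does not increase relative entropy.
\end{proof}

\section{The diffusions and their stationary measures}\label{diffS}

Throughout the paper $\theta>0$, and $(z,z')$ is of one of two types:

i) $z\notin\R$ and $z'=\bar z$ (\emph{principal series});

ii) $\theta$ is rational, and $z,z'$ belong to the same connected component of
$\R\setminus(\mathbb Z+\theta\mathbb Z)$ (\emph{complementary series}).

\noindent In both cases the polynomial
\begin{equation}\label{kappa}
\kappa(y):=\theta^{-1}(z-\theta y)(z'-\theta y)=\tau-(z+z')y+\theta y^2
\end{equation}
has real coefficients and is strictly positive on $\mathbb Z+\theta^{-1}\mathbb Z$.

Let $f\mapsto f^\circ$ be the morphism $\Lambda\to C(\Omega)$ with $p_1^\circ=1$ and
$p_m^\circ(\omega)=p_m(\omega)$ for $m\ge2$, and let $\Lambda^\circ$ be its image.
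Write $\partial_m=\partial/\partial p_m$ and put
\begin{gather*}
b_m=\big((m-1)(1-\theta)+z+z'\big)p_{m-1}
+\theta\sum_{\substack{i,j\ge1\\ i+j=m-1}}p_ip_j,\qquad m\ge2,\\
B=\sum_{m,j\ge2}mj\,p_{m+j-1}\partial_m\partial_j+\sum_{m\ge2}m\,b_m\partial_m .
\end{gather*}
The operator $B$ lowers the degree by one. The pregenerator $A$ of
\cite{Ol1,Ko1} acts on $\Lambda^\circ$ as follows: if $f$ is a monomial of degree
$d$ in $p_2,p_3,\dots$, then
\begin{equation}\label{A}
Af^\circ=(Bf)^\circ-d(d-1+\tau)f^\circ .
\end{equation}

\begin{theo}[{\cite[Theorem 1.1]{Ol1}}, \cite{Ol2}]\label{olsh}
The closure of $A$ in $C(\Omega)$ generates a Feller semigroup $T(t)$. This
semigroup has exactly one invariant probability measure, the z-measure $M$. The
topological support of $M$ is $\Omega$.
\end{theo}

Thus $M$ is the only probability measure on $\Omega$ for which $\int Af\,dM=0$ for
all $f\in\Lambda^\circ$.

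The next statement is known for $\theta=1$ and is Conjecture 3.4 of \cite{Ko2} in
general. We need it below, so we include a proof.

\begin{lem}\label{nodust}
$M(\Omega_0)=1$.
\end{lem}
\begin{proof}
Let $\gamma=1-|\omega|$ and consider the probability measure
\[
\pi_\omega=\sum_i\alpha_i\delta_{\alpha_i}+\sum_j\beta_j\delta_{-\theta\beta_j}
+\gamma\delta_0
\]
on $[-\theta,1]$. Its moments are $\int y^{m-1}\pi_\omega(dy)=p_m^\circ(\omega)$. For
$F(y)=y^{m-2}$, $m\ge2$, the equation $\int Ap^\circ_m\,dM=0$ reads
\begin{multline*}
\theta\int_\Omega\iint\frac{F(y)-F(y')}{y-y'}\,\pi_\omega(dy)\pi_\omega(dy')M(d\omega)\\
=\int_\Omega\int\Big[(y-1+\theta)\big(yF(y)\big)'+(\tau y-z-z')F(y)\Big]
\pi_\omega(dy)M(d\omega),
\end{multline*}
where the quotient equals $F'(y)$ on the diagonal. By linearity and approximation
this holds for all $F\in C^1[-\theta,1]$. Take $F(y)=\arctan(y/\ve)$. The right
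hand side stays bounded as $\ve\to0$. On the left the integrand is nonnegative,
and the point $y=y'=0$ alone contributes at least
$\theta\ve^{-1}\int\gamma^2dM$. Hence $\gamma=0$ almost surely.
\end{proof}

The numbers $M_n(\lambda)=\int L_n(\omega,\lambda)M(d\omega)$ are strictly positive
and are given by a product formula \cite{Ol1,Ko1}. In particular,
\begin{equation}\label{Mrow}
M_n((n))=\frac{(z)_n(z')_n}{(\theta)_n(\tau)_n}.
\end{equation}

Let $N_t$ be the pure death process that starts from infinity and jumps from $n$
to $n-1$ at rate $n(n-1+\tau)$.

\begin{theo}[{\cite[Theorem 17]{Ko1}}, \cite{Zh}]\label{mixture}
For $t>0$ the transition function has the following density with respect to $M$:
\[
p(t,\omega,\sigma)=\sum_{n\ge0}\mathbb P(N_t=n)\sum_{|\lambda|=n}
\frac{L_n(\omega,\lambda)L_n(\sigma,\lambda)}{M_n(\lambda)},
\qquad\omega,\sigma\in\Omega_0 .
\]
\end{theo}

To match this with \cite{Ko1}, let $G_m$ be the kernel of the projection onto the
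eigenspace of $A$ with eigenvalue $-m(m-1+\tau)$. By the proof of
\cite[Proposition 15]{Ko1}, the inner sum equals
\[
1+\sum_{m\ge2}\frac{n(n-1)\cdots(n-m+1)}{(\tau+n)_m}\,G_m .
\]
As a function of $n$, the coefficient of $G_m$ is an eigenfunction of the death
process with the same eigenvalue, and it tends to $1$ at infinity.

\section{A finite two-component log-gas}\label{gasS}

Fix $k\ge1$, put $l=\lfloor\theta k\rfloor$ and $I=\{1,\dots,k\}\cup\{-1,\dots,-l\}$.
We view $x\in(0,\infty)^I$ as a system of particles with charges $q_s$ and
positions $u_s=x_s/q_s$, where $q_s=1$ for $s>0$ and $q_s=-\theta^{-1}$ for $s<0$.
Then $p_m(x)=\sum_sq_su_s^m$ for $m\ge1$, and both charges satisfy
\begin{equation}\label{charge}
1-\theta q_s^2=(1-\theta)q_s .
\end{equation}
The total charge $c=k-l/\theta$ lies in $[0,\theta^{-1})$. So the number
$\kappa(c)$ is positive and bounded uniformly in $k$. Put
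\[
a=z+z'-1+\theta-2\theta c
\]
and define
\begin{equation}\label{weight}
w(x)=\Big(\min_{s\in I}x_s\Big)^{\kappa(c)}\prod_{s\in I}x_s^{1+aq_s}
\prod_{s<s'}|u_s-u_{s'}|^{2\theta q_sq_{s'}} .
\end{equation}
Up to a constant, the last product equals
\[
\prod_{i<j}|x_i-x_j|^{2\theta}\prod_{i<j}|x_{-i}-x_{-j}|^{2/\theta}
\prod_{i,j}(x_i+\theta x_{-j})^{-2},\qquad i,j>0 .
\]
The first factor in \eqref{weight} stands in for the infinitely many small
particles that have been left out. We write $d^\times x=\prod_{s\in I}dx_s/x_s$.

\begin{lem}\label{finite}
The function $w$ is homogeneous of degree $\tau$, and
$\int e^{-|x|}w(x)\,d^\times x<\infty$.
\end{lem}
\begin{proof}
Let $J\subset I$ have total charge $y$. Add the exponents of the factors
$x_s^{1+aq_s}$ with $s\in J$ and of the pair factors with at least one index in
$J$. By \eqref{charge} the sum is
\begin{equation}\label{count}
|J|+ay+\theta\Big(y^2-\sum_{s\in J}q_s^2\Big)+2\theta y(c-y)
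=(z+z')y-\theta y^2=\tau-\kappa(y).
\end{equation}
For $J=I$ this shows that $w$ has degree $\tau$.

Each pair factor is at most a constant times
$\max(x_s,x_{s'})^{2\theta q_sq_{s'}}$. Let $y_1>\dots>y_{k+l}$ be the coordinates
of $x$ in decreasing order, and let $c_j$ be the total charge of the $j$ largest
ones. Applying \eqref{count} to each of these groups, we get
\[
w(x)\le\mathrm{const}\cdot y_1^{\tau}\prod_{j=1}^{k+l-1}
\Big(\frac{y_{j+1}}{y_j}\Big)^{\kappa(c_j)} .
\]
All the exponents are positive, because $c_j\in\mathbb Z+\theta^{-1}\mathbb Z$. For
each of the finitely many orderings, take $y_1$ and the ratios
$y_{j+1}/y_j\in(0,1)$ as new variables. This preserves $d^\times x$, and the
convergence follows from $e^{-|x|}\le e^{-y_1}$.
\end{proof}

Restrict $e^{-|x|}w(x)d^\times x$ to the chamber
\begin{equation}\label{chamber}
x_1>\dots>x_k>0,\qquad x_{-1}>\dots>x_{-l}>0,
\end{equation}
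normalise it, and put $x_s=0$ for $s\notin I$. By homogeneity, $|x|$ has the gamma
distribution with parameter $\tau$ and is independent of $x/|x|\in\Omega_0$. Let
$M^{(k)}$ be the law of $x/|x|$.

\begin{prop}\label{approx}
The measures $M^{(k)}$ converge weakly on $\Omega$ to $M$.
\end{prop}
\begin{proof}
Let $\rho=e^{-|x|}w/\prod_sx_s$. For $m\ge2$ consider the vector field
$Y_m=\sum_su_s^m\,\partial/\partial u_s$. It satisfies $Y_mp_j=jp_{m+j-1}$. Denote by
$u_*$ the position of the particle with the smallest $x_s$. Almost everywhere,
\begin{multline*}
\frac{\operatorname{div}(\rho Y_m)}{\rho}
=m\sum_su_s^{m-1}+ap_{m-1}
+\theta\sum_{s\ne s'}q_sq_{s'}\frac{u_s^m-u_{s'}^m}{u_s-u_{s'}}\\
-p_m+\kappa(c)u_*^{m-1}.
\end{multline*}
The sum over $s\ne s'$ equals
\[
2c\,p_{m-1}+\sum_{\substack{i,j\ge1\\ i+j=m-1}}p_ip_j-m\sum_sq_s^2u_s^{m-1}.
\]
Using \eqref{charge} and the definition of $a$, we obtain
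\[
\operatorname{div}(\rho Y_m)=\big(b_m-p_m+\kappa(c)u_*^{m-1}\big)\rho .
\]
Hence for a monomial $f$ of degree $d\ge2$ in $p_2,p_3,\dots$
\begin{equation}\label{loop}
\operatorname{div}\Big(\rho\sum_{m\ge2}m(\partial_mf)Y_m\Big)
=\Big(Bf-d\cdot f+\kappa(c)\sum_{m\ge2}mu_*^{m-1}\partial_mf\Big)\rho .
\end{equation}

The integral of \eqref{loop} over $(0,\infty)^I$ vanishes. Indeed, in the
coordinates $\log x_s\in\R$ the density $e^{-|x|}w$ is a product of locally
bounded functions of class $W^{1,1}_{\mathrm{loc}}$. The vector field and its
divergence are bounded by this density times a polynomial in $|x|$, so both are
integrable, and a cutoff argument applies. By symmetry the integral over the
chamber \eqref{chamber} vanishes too.

We have $|u_*|\le(1+\theta)|x|/k$ and $|p_j(x)|\le(1+\theta)^j|x|^j$. So the term
containing $\kappa(c)$ has expectation $O(1/k)$. Since $\E|x|^n=(\tau)_n$, the
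expectation of $Bf-d\cdot f$ equals
\[
(\tau)_{d-1}\int(Bf)^\circ dM^{(k)}-d\,(\tau)_d\int f^\circ dM^{(k)}
=(\tau)_{d-1}\int Af^\circ\,dM^{(k)}
\]
by \eqref{A}. Thus $\int Af^\circ dM^{(k)}\to0$. The space $\Omega$ is compact, and
by Theorem \ref{olsh} every limit point of $M^{(k)}$ is equal to $M$.
\end{proof}

\section{The Brunn--Minkowski inequality}\label{mainS}

For $x,y\in[0,\infty)^S$ let $x^{1-\eta}y^\eta$ be the sequence
$(x_s^{1-\eta}y_s^\eta)_{s\in S}$. If $\omega,\sigma\in\Omega_0$ and
$Z_\eta(\omega,\sigma)>0$, put
\[
\omega\mathbin{\#_\eta}\sigma=\frac{\omega^{1-\eta}\sigma^\eta}{Z_\eta(\omega,\sigma)}
\in\Omega_0 .
\]

\begin{theo}\label{main}
Let $\theta>0$, let $(z,z')$ be in the principal or the complementary series, and
let $0<\eta<1$.

1) Suppose that Borel sets $U,V,W\subset[0,\infty)^S$ satisfy
$x^{1-\eta}y^\eta\in W$ for all $x\in U$ and $y\in V$. Then
\[
\tM(W)\ge\tM(U)^{1-\eta}\,\tM(V)^\eta .
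\]

2) Suppose that Borel functions $f,g,h\ge0$ on $\Omega_0$ satisfy
\[
h(\omega\mathbin{\#_\eta}\sigma)\ge
Z_\eta(\omega,\sigma)^{\tau}f(\omega)^{1-\eta}g(\sigma)^\eta
\]
whenever $Z_\eta(\omega,\sigma)>0$. Then
\[
\int h\,dM\ge\Big(\int f\,dM\Big)^{1-\eta}\Big(\int g\,dM\Big)^{\eta}.
\]
\end{theo}

\begin{proof}
Let $\chi(r)$ be either $e^{-r}$ or the indicator of $r\le1$. Let $r>0$ be a random
variable, independent of $\omega$, with density proportional to
$r^{\tau-1}\chi(r)$. Denote by $\mu_k$ and $\mu$ the laws of $r\omega$ for
$\omega\sim M^{(k)}$ and $\omega\sim M$. By Proposition \ref{approx}, $\mu_k\to\mu$
weakly on $[0,\infty)^S$. We claim that for $U,V,W$ as in 1)
\begin{equation}\label{BM}
\mu(W)\ge\mu(U)^{1-\eta}\mu(V)^\eta .
\end{equation}
For $\chi(r)=e^{-r}$ this is statement 1).

First we prove \eqref{BM} for $\mu_k$. In the coordinates $v_s=\log x_s$, $s\in I$,
the chamber \eqref{chamber} is convex, and $\mu_k$ has Lebesgue density
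proportional to $\chi(|x|)w(x)$ on it. Every factor of this density is
log-concave:
\begin{itemize}
\item for like particles, $\log(e^{v}-e^{v'})=v+\log(1-e^{v'-v})$ is concave on
$v>v'$ and enters with a positive coefficient;
\item for unlike particles, $\log(e^v+\theta e^{v'})$ is convex and enters with
coefficient $-2$;
\item $\min_sv_s$ is concave and enters with coefficient $\kappa(c)>0$;
\item the powers of $x_s$ contribute linear terms;
\item $|x|=\sum_se^{v_s}$ is convex, so $\chi(|x|)$ is log-concave.
\end{itemize}
So \eqref{BM} for $\mu_k$ is Pr\'ekopa's theorem \cite{Pr} on measures with
log-concave densities.

Now we pass to the limit. By inner regularity we may assume that $U$ and $V$ are
compact and that $W$ is the compact set $\{x^{1-\eta}y^\eta:x\in U,\ y\in V\}$.
Fix $m\ge1$ and $\delta>0$, and measure distances by
$\max_{|s|\le m}|x_s-y_s|$. Let $W'$ be the closed $\delta$-neighbourhood of $W$.
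By uniform continuity there are open neighbourhoods $U'\supset U$ and
$V'\supset V$ whose geometric means lie in $W'$. Therefore
\[
\mu(W')\ge\limsup_k\mu_k(W')\ge\liminf_k\mu_k(U')^{1-\eta}\mu_k(V')^\eta
\ge\mu(U)^{1-\eta}\mu(V)^\eta .
\]
As $\delta\downarrow0$ and $m\uparrow\infty$, the sets $W'$ decrease to $W$ by
compactness. This proves \eqref{BM}.

For 2) take $\chi$ to be the indicator, so that $r^\tau$ is uniform on $(0,1)$. By
truncation and scaling we may assume that $f,g,h\le1$. For such a function put
\[
U_f=\{0\}\cup\{r\omega:\ \omega\in\Omega_0,\ 0<r^\tau\le f(\omega)\}.
\]
By Lemma \ref{nodust}, $\mu(U_f)=\int f\,dM$. The geometric mean of
$r\omega\in U_f$ and $r'\sigma\in U_g$ is either $0$ or
$r''\cdot(\omega\mathbin{\#_\eta}\sigma)$, where
$r''=r^{1-\eta}r'^{\,\eta}Z_\eta(\omega,\sigma)$. The hypothesis gives
$(r'')^\tau\le h(\omega\mathbin{\#_\eta}\sigma)$, so this mean lies in $U_h$. It
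remains to apply \eqref{BM} to $U_f,U_g,U_h$.
\end{proof}

\begin{cor}
For every $m$, the vector $(\log x_s)_{0<|s|\le m}$ is $\tM$-almost surely finite
and has a log-concave density on $\R^{2m}$. This density is continuous and
strictly positive on the set where $x_1>\dots>x_m$ and $x_{-1}>\dots>x_{-m}$.
\end{cor}
\begin{proof}
Take $U=W=\{x_s=0\}$ and $V=[0,\infty)^S$. Then $\tM(U)\ge\tM(U)^{1-\eta}$, so
$\tM(U)$ is $0$ or $1$. The value $1$ is excluded because $M$ has full support. By
Theorem \ref{main} the law of the vector is a log-concave measure, and by Theorem
\ref{olsh} its support is the closure of the set in the statement. By Borell's
theorem \cite{Bo1}, a log-concave measure whose support is not contained in a
hyperplane has a log-concave density. Such a density is continuous and positive
in the interior of the support.
\end{proof}

\section{Transport and concentration inequalities}\label{transS}

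\begin{theo}\label{transport}
1) For any probability measures $\nu_0,\nu_1$ on $\Omega_0$ and any $0<\eta<1$ there
is a coupling of $\omega\sim\nu_0$ and $\sigma\sim\nu_1$ such that
\[
\tau\,\E\big[-\log Z_\eta(\omega,\sigma)\big]\le(1-\eta)H(\nu_0|M)+\eta H(\nu_1|M).
\]

2) For any probability measure $\nu$ on $\Omega_0$ there is a coupling of
$\omega\sim M$ and $\sigma\sim\nu$ such that
\[
\tau\,\E D(\omega\|\sigma)\le H(\nu|M).
\]
\end{theo}
\begin{proof}
1) The cost $-\tau\log Z_\eta$ is nonnegative and lower semicontinuous. By
Kantorovich duality \cite[Theorems 4.1 and 5.10]{Vi}, its expectation has a
minimum over all couplings, equal to
\[
\sup\Big\{(1-\eta)\int\varphi\,d\nu_0+\eta\int\psi\,d\nu_1\Big\}.
\]
The supremum is over bounded continuous $\varphi,\psi$ with
$(1-\eta)\varphi(\omega)+\eta\psi(\sigma)\le-\tau\log Z_\eta(\omega,\sigma)$. For
such a pair, Theorem \ref{main} with $f=e^\varphi$, $g=e^\psi$, $h=1$ gives
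\[
(1-\eta)\log\int e^\varphi dM+\eta\log\int e^\psi dM\le0 .
\]
Now apply to $(\varphi,\nu_0)$ and $(\psi,\nu_1)$ the entropy inequality
\begin{equation}\label{DV}
\int\varphi\,d\nu\le H(\nu|M)+\log\int e^\varphi dM .
\end{equation}

2) Put $D_\eta=-\eta^{-1}\log Z_\eta$. This is minus the logarithm of the
$L^\eta(\omega)$ norm of $s\mapsto\sigma_s/\omega_s$, so it increases to
$D(\omega\|\sigma)$ as $\eta\downarrow0$. Part 1) with $\nu_0=M$ and $\nu_1=\nu$
gives couplings $\Pi_\eta$ such that $\tau\int D_{\eta'}\,d\Pi_\eta\le H(\nu|M)$ for all
$\eta'\in[\eta,1)$. The set of couplings is weakly compact. Let $\Pi$ be a limit
point of $\Pi_\eta$ as $\eta\to0$. By lower semicontinuity
$\tau\int D_{\eta'}\,d\Pi\le H(\nu|M)$ for every $\eta'$, and monotone convergence
finishes the proof.
\end{proof}

Let $\operatorname{dist}(\omega,\sigma)=\arccos\sum_s\sqrt{\omega_s\sigma_s}$ be the
spherical distance between $\sqrt\omega$ and $\sqrt\sigma$. Put
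$\operatorname{kl}(y\|y')=y\log\frac y{y'}+(1-y)\log\frac{1-y}{1-y'}$.

\begin{cor}\label{conc}
1) If Borel sets $U,V\subset\Omega_0$ are at distance at least $\delta\in[0,\pi/2]$
from each other, then
\[
M(U)M(V)\le(\cos\delta)^{2\tau}\le e^{-\tau\delta^2}.
\]

2) For $J\subset S$ let $\omega_J=\sum_{s\in J}\omega_s$ and
$\bar\omega_J=\int\omega_J\,dM$. Then for $y\in[\bar\omega_J,1]$
\[
M(\omega_J\ge y)\le e^{-\tau\operatorname{kl}(\bar\omega_J\|y)},
\]
and the same bound holds for $M(\omega_J\le y)$ when $y\in[0,\bar\omega_J]$.
\end{cor}
\begin{proof}
1) Apply Theorem \ref{main} with $\eta=1/2$, $f=1_U$, $g=1_V$ and
$h=(\cos\delta)^\tau$.

2) We may assume that the event has positive measure. Let $\nu$ be $M$ conditioned
on it, so that $H(\nu|M)=-\log M(\omega_J\ge y)$. For the coupling of Theorem
\ref{transport}, the log-sum inequality and the joint convexity of
$\operatorname{kl}$ give
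\[
\E D(\omega\|\sigma)\ge\E\operatorname{kl}(\omega_J\|\sigma_J)
\ge\operatorname{kl}(\bar\omega_J\|\E\sigma_J)\ge\operatorname{kl}(\bar\omega_J\|y).
\]
The lower tail is treated in the same way.
\end{proof}

\section{Reverse hypercontractivity of the transition function}\label{revS}

For $f\ge0$ and $q>0$ put $\|f\|_q=(\int f^qdM)^{1/q}$.

\begin{theo}\label{reverse}
Let $t>0$ and $q=\tau/(\tau+\E N_t)$. Then $q>0$, and for all Borel functions
$f,g\ge0$
\[
\iint f(\omega)\,p(t,\omega,\sigma)\,g(\sigma)\,M(d\omega)M(d\sigma)
\ge\|f\|_q\|g\|_q .
\]
If $\tau>1$, the inequality also holds with $q=1-e^{-(\tau-1)t}$.
\end{theo}

In particular, the stationary process satisfies
\[
\mathbb P(X_0\in U,\ X_t\in V)\ge\big(M(U)M(V)\big)^{1/q}
\]
for all Borel sets $U$ and $V$.

\begin{proof}
By dominated and monotone convergence we may assume that $f$ and $g$ are bounded
above and below by positive constants. Put
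\[
f_n(\lambda)=\frac1{M_n(\lambda)}\int f(\sigma)L_n(\sigma,\lambda)M(d\sigma),
\qquad q(n)=\frac\tau{\tau+n}.
\]
We first show that
\begin{equation}\label{step}
\sum_{|\lambda|=n}M_n(\lambda)\log f_n(\lambda)\ge\log\|f\|_{q(n)} .
\end{equation}
Let $\nu$ be the probability measure proportional to $f^{q(n)}M$. Couple
$\omega\sim M$ with $\sigma\sim\nu$ as in Theorem \ref{transport}, and then draw
$\lambda$ from $L_n(\omega,\cdot)$. Let $\Pi$ be the law of $(\sigma,\lambda)$, and
let $\Pi_0=M(d\sigma)L_n(\sigma,\lambda)$. The chain rule, the convexity of relative
entropy and Lemma \ref{data} give
\[
H(\Pi|\Pi_0)\le H(\nu|M)+n\,\E D(\omega\|\sigma)\le H(\nu|M)/q(n).
\]
Under both $\Pi$ and $\Pi_0$ the partition $\lambda$ has law $M_n$. Apply the
entropy inequality \eqref{DV} to $\log f$ and the two conditional laws of $\sigma$
given $\lambda$, and average over $\lambda$. We get
\[
\sum_{|\lambda|=n}M_n(\lambda)\log f_n(\lambda)
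\ge\int\log f\,d\nu-\frac{H(\nu|M)}{q(n)}=\log\|f\|_{q(n)},
\]
which is \eqref{step}.

By Jensen's inequality and \eqref{step},
\[
\sum_{|\lambda|=n}M_n(\lambda)f_n(\lambda)g_n(\lambda)\ge\|f\|_{q(n)}\|g\|_{q(n)}.
\]
So by Theorem \ref{mixture} the double integral is at least
$\E\big[\|f\|_{q(N_t)}\|g\|_{q(N_t)}\big]$. By H\"older's inequality the function
$y\mapsto\|f\|_{1/y}\|g\|_{1/y}$ is log-convex, hence convex. Since
$\E[1/q(N_t)]=1+\E N_t/\tau$, another use of Jensen's inequality proves the
required bound.

It remains to estimate $\E N_t$. For the death process started from a finite
state, the mean $m(t)$ satisfies $m'\le-m^2-(\tau-1)m$. Comparing with the solution
that starts from infinity, we obtain
\[
\E N_t\le\frac{\tau-1}{e^{(\tau-1)t}-1},
\]
where the right hand side means $1/t$ if $\tau=1$. Thus $q>0$. For $\tau>1$ we get
$q\ge1-e^{-(\tau-1)t}$, and $\|f\|_q$ is nondecreasing in $q$.
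\end{proof}

\section*{Appendix A: Optimality of the constant}

Let $C$ be the supremum of the constants that can replace $\tau$ in part 2) of
Theorem \ref{transport}. Any exponent that can replace $\tau$ in part 2) of Theorem
\ref{main} is at most $C$. Put $\bar\alpha=\int\alpha_1\,dM$.

\begin{prop}
We have
\[
\tau\le C\le\frac{\tau+\theta-z-z'}{1-\bar\alpha}.
\]
For fixed $\theta$, the ratio $C/\tau$ tends to $1$ as $\tau\to\infty$.
\end{prop}
\begin{proof}
Let $\omega\in\Omega_0$ and $\alpha_1\le1-\ve$ with $\ve\le1/3$. Put $u=1+\ve$ in
\eqref{onerow}. Since $1-\alpha_1u\ge\ve^2$ and $\alpha_iu\le2/3$ for $i\ge2$, we get
\[
Q_{(n)}(\omega)\le\mathrm{const}\cdot\ve^{-2\theta}(1+\ve)^{-n}.
\]
For $\ve=\ve_n=(\log n)^2/n$ this decays faster than any power of $n$. On the other
hand $P_{(n)}\le1$ on $\Omega_0$, and by \eqref{Mrow} the integral
$\int P_{(n)}dM$ is of order $n^{-\kappa(1)}$, where $\kappa(1)=\tau+\theta-z-z'$.
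Hence for large $n$
\[
M(\alpha_1\ge1-\ve_n)\ge\mathrm{const}\cdot n^{-\kappa(1)}.
\]
The proof of Corollary \ref{conc}, with any admissible constant $C'$ in place of
$\tau$, bounds the same probability by $2^{C'}\ve_n^{C'(1-\bar\alpha)}$. Letting
$n\to\infty$ gives $C'(1-\bar\alpha)\le\kappa(1)$.

In both series $z+z'=O(\sqrt\tau)$ as $\tau\to\infty$. The equation
$\int Ap_3^\circ\,dM=0$ says that
\[
(\tau+2)\int p_3^\circ\,dM=\theta+(2-2\theta+z+z')\int p_2^\circ\,dM .
\]
Since $p_3^\circ\ge\alpha_1^3$ and $|p_2^\circ|\le1+\theta$, it follows that
$\bar\alpha\to0$.
\end{proof}

\end{document}
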